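# The Fano range of the variety of polar simplices

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over ℂ. A *polar simplex* of a nondegenerate quadratic form $q$ in $n$ variables is a set $\{[v_1],\dots,[v_n]\}$ with $q=\sum v_i^2$. Polar simplices form a rational variety of dimension $m=\binom n2$ [RS]. It has two natural compactifications, both taken with reduced structure:

* $Y_n=VPS(Q,n)$, the closure in $\mathrm{Hilb}_n(\mathbb P^{n-1})$;
* $X_n$, the closure of the spaces $\mathrm{span}(v_1^2,\dots,v_n^2)/q$ in $\mathrm{Gr}(n-1,\mathrm{Sym}^2\mathbb C^n/q)$.

Let $H$ be the Plücker class and $\tilde X_n$ the normalization of $X_n$.

### Previous results

The main theorem of Ranestad and Schreyer [RS] states that $Y_n$ is a smooth Fano variety of index 2 and Picard number 1 for $n\le5$, and is singular for $n\ge6$. Its proof identifies $Y_n$ with $X_n$.

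Jelisiejew, Ranestad and Schreyer [JRS] showed that this identification fails for $n\ge4$. They proved that $X_n$ is a smooth Fano variety of index 2 and Picard number 1 for $n\le5$, and that $X_4$ is a linear section of the Grassmannian of degree 362. (For $n\le13$, $X_n$ is the variety underlying their $\mathrm{VPS}^{\rm sbl}(Q,H)_G$.) They leave open:

* the degree of $X_5$;
* whether $X_n$ is a linear section of the Grassmannian for $n\ge5$;
* whether $Y_4$ and $Y_5$ are smooth.

The variety $X_n$ is also the variety of reductions of the symmetric pair $(SL_n,SO_n)$. Le Barbier Grünewald [LB, §1] points out an obstacle to understanding Picard groups of varieties of reductions: there might be boundary divisors swept out by smaller orbits. We show that for $\tilde X_n$ additional boundary divisors occur exactly when $n\ge8$.

### New results

**Theorem A.** Let $n\ge2$.

1. $\mathrm{Pic}\,\tilde X_n=\mathbb ZH$. In particular $X_n$ has Picard number one for every $n$.
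2. For $n\le7$, $\tilde X_n$ is a locally factorial Fano variety with terminal singularities, and $-K=2H$.
3. For $n\ge8$, the canonical divisor of $\tilde X_n$ is not ℚ-Cartier, and $\operatorname{rank}\mathrm{Cl}\,\tilde X_n\ge\lfloor n/2\rfloor-2$.
4. $X_6$ is normal, and its singular locus is a smooth four-dimensional quadric.

Thus **$\tilde X_n$ is Fano if and only if $n\le7$.**

**Theorem B.** The degree of $X_5$ is $710428$. The variety $X_n$ is a linear section of the Grassmannian for $n=5$ (as a scheme) and for $n=6$ (as a set). For $n\ge10$ it is not a linear section, even as a set.

**Theorem C.** $Y_n$ is smooth if and only if $n\le4$, and is a Fano manifold if and only if $n\le3$. For every $n\ge5$ it has transversal $A_1$-singularities along a locus of codimension two.

I do not decide whether $X_7$ is normal, or whether $X_7,X_8,X_9$ are linear sections. Theorem A(4) and the case $n=6$ of Theorem B use the computer-assisted result [RS, Corollary 5.16], which [JRS] confirm is unaffected by the error.

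## 2. Boundary divisors and the Picard group

Let $V$ be an $n$-dimensional quadratic space and $G=SO(V)$. Identify $S=\mathrm{Sym}^2V$ with the self-adjoint endomorphisms, so that $q$ is the identity $1$. Let $S_0$ be the traceless part. We identify a subspace $\mathfrak a\subset S_0$ with $A=\mathbb C1\oplus\mathfrak a$.

A polar simplex corresponds to the algebra spanned by its $n$ orthogonal projectors. These algebras form the open orbit $X^\circ=G/N$ of $X_n=X(V)$, where $N$ is the group of signed permutation matrices of determinant one. By continuity every $A\in X_n$ is a commutative subalgebra of $\mathrm{End}\,V$.

As in the treatment of $\mathfrak{gl}_n$ by Iliev and Manivel [IM], we compare two invariant sections.

* Let $\delta\in H^0(X_n,2H)$ be the determinant of the form $\mathrm{tr}(ab)$ on $A$. The radical of this form is the nilradical of $A$, so $X^\circ=\{\delta\ne0\}$.
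* Let $\theta$ be the wedge of the vector fields given by a basis of $\mathfrak{so}(V)$. It is a section of $-K$ with no zeros on $X^\circ$.

For a prime divisor $E$ on a normal equivariant birational model over $X_n$, put
$$\mathrm{ld}(E)=1+\mathrm{ord}_E\delta-\mathrm{ord}_E\theta .$$
The rational section $\delta/\theta$ shows that on this model
$$K+2H\sim\sum_E(\mathrm{ld}(E)-1)E.\tag{1}$$

Decompose $A\in X_n$ into local algebras, $A=\prod A_i$. The idempotents give an orthogonal decomposition $V=\bigoplus V_i$. We call $(\dim V_i)_i$ the *type* of $A$. The next lemma is a local version of [RS, Proposition 2.4] and of the subvarieties of reductions in [LB].

**Lemma 2.1.** We have $A_i\in X(V_i)$, and the natural map
$$O(V)\times^{\prod O(V_i)}\prod X(V_i)\longrightarrow X_n$$
is a local analytic isomorphism at $(A_i)_i$.

*Proof.* Take $a\in A$ acting on the $V_i$ by distinct scalars. Extend it to a holomorphic section $a(A')\in A'$ for $A'$ near $A$. The spectral projectors $e_i(A')$ for the clusters of eigenvalues of $a(A')$ depend holomorphically on $A'$. They are polynomials in $a(A')$, so they lie in $A'$.

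The spaces $e_iA'$ and $e_iV$ have constant dimension. We have $e_iA'\in X(e_iV)$ for $A'\in X^\circ$, hence for all nearby $A'$ by continuity. This gives a local inverse. It is two-sided because sufficiently close commuting idempotents are equal. ∎

In this local product, $\delta$ and $\theta$ are, up to units, the products of the corresponding sections for the $V_i$. For $\theta$ this holds because a complement of $\bigoplus\mathfrak{so}(V_i)$ spans the tangent space of $O(V)/\prod O(V_i)$.

On $X_2=\mathbb P^1$ both sections have two simple zeros. Now let $n\ge3$. The points of type $(2,1,\dots,1)$ form a single $G$-orbit, along which $X_n$ is smooth. Its closure $D_0\subset\tilde X_n$ satisfies
$$\mathrm{ord}_{D_0}\delta=\mathrm{ord}_{D_0}\theta=\mathrm{ld}(D_0)=1 .$$
Let $D_1,D_2,\dots$ be the other prime divisors in $\tilde X_n\setminus X^\circ$, if any.

**Lemma 2.2.** The classes of $D_0,D_1,\dots$ are linearly independent in $\mathrm{Cl}\,\tilde X_n$. If $D_0$ is the only boundary divisor, then $\mathrm{Cl}\,\tilde X_n=\mathbb ZH$ and $-K=2H$.

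*Proof.* Since $G$ is semisimple, units on $X^\circ$ are constant. We get an exact sequence
$$0\to\bigoplus\mathbb ZD_j\to\mathrm{Cl}\,\tilde X_n\to\mathrm{Pic}\,X^\circ\to0 .$$
Here $\mathrm{Pic}\,X^\circ$ is the character group of the preimage of $N$ in $\mathrm{Spin}_n$. That preimage is generated by the Clifford elements $(1+e_ie_j)/\sqrt2$, $i\ne j$, for an orthonormal basis $(e_i)$. These generators are conjugate to each other and to their inverses. Hence $|\mathrm{Pic}\,X^\circ|\le2$.

If $D_0$ is the whole boundary, then $D_0\sim2H$. Since $H\notin\mathbb Z\cdot2H$, the class $H$ generates. Formula (1) gives $-K=2H$. ∎

Fix $n-2$ points of a polar simplex and vary the other two. The closure is a copy of $X_2$, which we call a *standard line* $\ell$. It has $H\cdot\ell=1$, lies in the smooth locus, and misses every $D_j$ with $j\ge1$.

**Proof of Theorem A(1).** We use the standard argument for chains of curves; compare [K1, IV.3].

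The standard lines form one $G$-orbit. Let $\mathcal L$ be the normalization of its closure in the Grassmannian of lines of Plücker space. Let $p:\mathcal U\to\mathcal L$ be the universal line. As $\mathcal U$ is normal, evaluation lifts to $e:\mathcal U\to\tilde X_n$.

Start with a point $Z_0\in X^\circ$ and define closed sets $Z_{k+1}=e(p^{-1}p(e^{-1}Z_k))$. The group $G$ is a finite product of coordinate rotation subgroups. So chains of standard lines of bounded length connect any two points of $X^\circ$ (see also [RS, Lemma 6.2]). Thus $Z_k=\tilde X_n$ for large $k$.

Let $\mathcal M$ be a line bundle with $\mathcal M\cdot\ell=0$. We show by induction that it has degree zero on every curve in $Z_k$. Let $C\subset Z_{k+1}$ be an irreducible curve. Choose a smooth projective curve mapping to $e^{-1}(C)\times_{\mathcal L}e^{-1}(Z_k)$ and dominating $C$. Pulling back $\mathcal U$ gives a ruled surface with two sections, one dominating $C$ and one mapping into $Z_k$. The bundle $\mathcal M$ has degree zero on a fibre and on the second section. It is therefore numerically trivial on the surface, so $\mathcal M\cdot C=0$.

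Hence $\mathcal M$ is numerically trivial. It becomes trivial on a resolution, which is a smooth rational variety. By normality and the projection formula, $\mathcal M$ is trivial. Since $H\cdot\ell=1$, we get $\mathrm{Pic}\,\tilde X_n=\mathbb ZH$. ∎

## 3. The boundary is irreducible for $n\le7$

**Proposition 3.1.** For $3\le n\le7$, the local algebras form a subset of codimension at least two in $X_n$.

*Proof.* Let $Z$ be an irreducible component of this closed subset. Its points are $(n-1)$-dimensional spaces $\mathfrak a$ of nilpotent endomorphisms. Consider a general pair $(\mathfrak a,x)$ with $\mathfrak a\in Z$ and $x\in\mathfrak a$. Let $\mu=(\mu_1\ge\mu_2\ge\cdots)$ be the Jordan type of $x$.

Similar self-adjoint endomorphisms are $O(V)$-conjugate [G, Chapter XI]. So we may write $V$ as an orthogonal sum of Jordan blocks $V_i\cong\mathbb C[x]/x^{\mu_i}$. The centralizer of $x$ is $\bigoplus\mathrm{Hom}_{\mathbb C[x]}(V_i,V_j)$, with summands of dimension $\min(\mu_i,\mu_j)$. Taking adjoints exchanges the $(i,j)$ and $(j,i)$ summands and fixes the diagonal summands pointwise. Hence the orbit of $x$ has dimension $m-b$, where
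$$b=\sum_j(j-1)\mu_j .$$

By generality, a neighbourhood of $x$ in $\mathfrak a$ consists of elements similar to $x$. So $\mathfrak a\subset[\mathfrak{gl}(V),x]$, and $\mathfrak a$ is trace-orthogonal to the centralizer of $x$. In particular no block $V_i\to V_j$ of an element of $\mathfrak a$ is an isomorphism: pairing with its inverse would give a nonzero trace.

Let $W_x$ be the vector space of self-adjoint elements of the centralizer with no invertible block. Then $\mathfrak a\subset W_x$, and
$$w:=\dim W_x=n+b-\#\{(i,j):i\le j,\ \mu_i=\mu_j\}.$$
Also $\mathfrak a$ contains $C_x=\mathrm{span}(x,\dots,x^{\mu_1-1})$.

Put $d=n-\mu_1$. Let $F\subset\mathrm{Gr}(d,W_x/C_x)$ be the set of commuting subspaces. Counting pairs $(\mathfrak a,x)$ gives
$$\dim Z+n-1\le m-b+\dim F,\qquad\dim F\le f:=d(w-n+1).$$
It suffices to show $\dim F-b\le n-3$.

For a hook partition, $w=n-1$ and $f=0$. The other partitions are:

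| $\mu$ | $b$ | $w$ | $f-b$ | $\mu$ | $b$ | $w$ | $f-b$ |
|---|---|---|---|---|---|---|---|
| 22 | 2 | 3 | −2 | 52 | 2 | 7 | 0 |
| 32 | 2 | 5 | 0 | 43 | 3 | 8 | 3 |
| 221 | 4 | 5 | −1 | 421 | 4 | 8 | 2 |
| 42 | 2 | 6 | 0 | 331 | 5 | 8 | 3 |
| 33 | 3 | 6 | 0 | 22111 | 11 | 9 | 4 |
| 321 | 4 | 7 | 2 | 322 | 6 | 9 | **6** |
| 222 | 6 | 6 | −2 | 3211 | 7 | 9 | **5** |
| 2211 | 7 | 7 | 1 | 2221 | 9 | 9 | **6** |

Only the three bold cases remain. In each, there are distinct blocks and noninvertible module maps $V_i\xrightarrow{\phi}V_j\xrightarrow{\psi}V_k$ with $\psi\phi\ne0$. Take the natural inclusions and projections for block sizes $(2,3,2)$, $(3,2,1)$ and $(2,1,2)$ respectively. The commutator $[\psi+\psi^*,\phi+\phi^*]$ has $\psi\phi$ as a block, so it is nonzero.

Thus the members of $F$ are isotropic for a nonzero alternating form on $W_x/C_x$. This imposes at least $d-1$ conditions. Indeed, if one basis vector lies outside the radical, each of the other $d-1$ satisfies a nontrivial linear equation. The bases contained in the radical have codimension at least $2d$.

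Since $d\ge4$ in all three cases, $\dim F-b\le3$. ∎

By Lemma 2.1, for $3\le n\le7$ the only type occurring in codimension one is $(2,1,\dots,1)$. Lemma 2.2 shows that $\tilde X_n$ is locally factorial with $-K=2H$.

## 4. The singularities are terminal for $n\le7$

By [JRS] we may assume $n\in\{6,7\}$. We use the relation between discrepancies and integrability; compare [K2, §3]. Take $V=\mathbb C^n$ with its standard quadratic form, standard basis $(e_i)$ and Hermitian norm. The letters $c,C$ denote positive constants.

**Lemma 4.1.** For Haar measure on $G=SO_n(\mathbb C)$,
$$\int_G\prod_{i=1}^n\|ge_i\|^{-3}\,dg<\infty .$$

*Proof.* Use the Cartan decomposition $g=k'\exp(\lambda)k$, with $k,k'\in SO_n(\mathbb R)$ and $\lambda_1\ge\lambda_2\ge|\lambda_3|$ in the positive chamber. The Haar density is
$$C\prod_{\alpha>0}\sinh^2\alpha(\lambda)\le C\exp\Big(2\sum_{j=1}^3(n-2j)\lambda_j\Big).\tag{2}$$
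The real part of the Hermitian matrix $\exp(2\lambda)$ is diagonal. Its entries are $\cosh2\lambda_j$, each twice, followed by $1$ if $n=7$. Put $(b_1,b_2,b_3)=(e^{\lambda_1},e^{\lambda_1},e^{\lambda_2})$. Then
$$\|ge_i\|^2\ge c\Big(1+\sum_{j=1}^3b_j^2k_{ji}^2\Big).$$

Apply Gaussian elimination to the first three rows of $k$, choosing a largest entry of each successive row as pivot. After permuting columns we obtain a $3\times n$ matrix $(t_{ji})$ with
$$t_{jj}=1,\qquad t_{ji}=0\ \ (i<j),\qquad|t_{ji}|\le1 .$$
Row $j$ of $t$ is a combination of the first $j$ rows of $k$. The coefficients are bounded by $\sqrt n$, because the rows of $k$ are orthonormal. Since $b_1\ge b_2\ge b_3$, it follows that
$$\|ge_i\|^2\ge c\Big(1+\sum_jb_j^2t_{ji}^2\Big).$$

The free entries $t_{ji}$ are affine coordinates on the manifold of real flags of dimensions $1,2,3$. On the cube $|t_{ji}|\le1$, the invariant measure is at most a constant times Lebesgue measure. There are finitely many column permutations. So the integral over $k$ is at most $C\prod_iJ_i$, where $J_i$ is the integral of $(1+\sum_jb_j^2t_{ji}^2)^{-3/2}$ over the free entries of column $i$.

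Rescaling the variables gives
$$J_1,J_2\le Ce^{-3\lambda_1},\qquad J_3\le Ce^{-2\lambda_1-\lambda_2},\qquad J_i\le C(1+\lambda_1)e^{-2\lambda_1-\lambda_2}\quad(i\ge4).$$
Multiplying by (2), the integrand in $\lambda$ is at most
$$C(1+\lambda_1)^{n-3}e^{-6\lambda_1+(n-8)\lambda_2+2(n-6)\lambda_3}\le C(1+\lambda_1)^{n-3}e^{-5\lambda_1}.$$
This is integrable on the chamber. ∎

**Proof of Theorem A(2).** Let $p_i$ be the projector onto $v_i=ge_i$. For $u\in V$,
$$\det(p_1u,\dots,p_nu)=\prod_i\langle v_i,u\rangle .$$
The left side is linear in $p_1\wedge\dots\wedge p_n$. By compactness, the supremum of the absolute value of the right side over $\|u\|=1$ is at least $c\prod\|v_i\|$. The $p_i$ are orthonormal for the trace form, so in the induced metric on $2H$,
$$\|\delta\|=\|p_1\wedge\dots\wedge p_n\|^{-2}\le C\prod\|v_i\|^{-2}.$$
By Lemma 4.1, $\|\delta\|^{3/2}$ is integrable on $X^\circ$ for the invariant measure $|\theta^{-1}|^2$.

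Take an equivariant resolution of $\tilde X_n$ with divisorial exceptional locus, and let $E$ be an exceptional prime divisor. By (1) and Section 3, its discrepancy is $\mathrm{ld}(E)-1$. Integrability near a general point of $E$ means $\frac34\mathrm{ord}_E\delta-\mathrm{ord}_E\theta>-1$. Equivalently,
$$\mathrm{ld}(E)>\tfrac14\,\mathrm{ord}_E\delta .$$
If $\mathrm{ord}_E\delta\ge4$, the discrepancy is therefore positive.

Otherwise the trace form has corank at most three at a general point of the centre of $E$. All parts of the type of that point are then at most four. By Lemma 2.1 and the smoothness of $X_k$ for $k\le4$, the point is smooth. So the discrepancy is again positive. ∎

## 5. Additional boundary divisors for $n\ge8$

The divisors come from the classical self-associated point sets; see [EP] for background.

**Proposition 5.1.** Let $n=2r\ge8$. Then $\tilde X_n$ has a boundary divisor $D$ consisting of local algebras. For $r=4$ it can be chosen with $\mathrm{ld}(D)\in\{4,8\}$.

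*Proof.* Write $V=L\oplus L'$ with $L,L'$ isotropic. Let $\mathrm{pr}:S\to\mathrm{Sym}^2L$ be the projection, which kills $1$.

*Step 1: there are many spaces $\mathrm{pr}(A)$.* Suppose $u_1,\dots,u_{2r}$ span $L$ and $\sum u_i^2=0$. Evaluation at the $u_i$ embeds $L'=L^*$ isotropically in $\mathbb C^{2r}$. By Witt's theorem this extends to an isometry $V\cong\mathbb C^{2r}$. So the $u_i$ are the $L$-components of an orthonormal basis, and $\mathrm{span}(u_i^2)=\mathrm{pr}(A)$ for some $A\in X^\circ$. Every component of the variety of such tuples has dimension at least $2r^2-\binom{r+1}2$.

Take a general hyperplane section of a general canonical curve of genus $r+1\ge5$. It consists of $2r$ points $[u_i]$ spanning $\mathbb P^{r-1}$, and it is cut out by quadrics by Petri's theorem. By Noether's theorem it imposes $h^0(2K)-h^0(K)=2r-1$ conditions on quadrics. The unique relation among the $u_i^2$ comes from the residue theorem, so all its coefficients are nonzero. We may rescale so that $\sum u_i^2=0$.

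For this tuple, $\mathrm{span}(u_i^2)$ determines the points $[u_i]$. It therefore determines the tuple up to order, signs and a common scalar. By semicontinuity of fibre dimension, the $(n-1)$-dimensional spaces $\mathrm{pr}(A)$ with $\mathrm{pr}(A)V=L$ form a family of dimension at least
$$2r^2-\binom{r+1}2-1=m-1-\binom r2 .$$
Choose a smooth irreducible locally closed $\Sigma\subset X^\circ$ of exactly this dimension on which $A\mapsto\mathrm{pr}(A)$ is a quasi-finite map to this family.

*Step 2: the divisor.* Let $\lambda(t)$ act by $1$ on $L$ and by $t$ on $L'$. It is a scalar multiple of an element of $G$, and it acts on $S$ by conjugation. Let $U\cong\Lambda^2L'$ be the unipotent subgroup of $G$ fixing $L'$ pointwise. Since $t\,\lambda(t)a\lambda(t)^{-1}\to\mathrm{pr}(a)$ as $t\to0$, the formula $(u,t,A)\mapsto u\lambda(t)\cdot A$ extends to a morphism
$$\Psi:U\times\mathbb A^1\times\Sigma\to X_n,\qquad\Psi(u,0,A)=u\cdot(\mathbb C1\oplus\mathrm{pr}(A)).$$

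The algebra $\Psi(u,0,A)$ is local. Its nilradical has image $uL$, which determines $u$. So $\Psi$ is quasi-finite on the $(m-1)$-dimensional divisor $\{t=0\}$. Its image also meets $X^\circ$, so $\Psi$ is dominant. It lifts to $\tilde X_n$, and $\{t=0\}$ dominates a boundary divisor $D$. Let $e$ be the ramification index.

*Step 3: orders of vanishing for $r=4$.* If $1,a_1,\dots,a_7$ is a basis of $A$, then $1$ and the elements $t\,\lambda(t)a_i\lambda(t)^{-1}$ form a frame across $t=0$. Hence $\Psi^*\delta$ vanishes to order $14$, and $e\mid14$.

The form $\Psi^*\theta^{-1}$ is invariant under translations of $U$ and under $(u,t)\mapsto(su,st)$. Since $\dim U=6$, it equals $t^{-7}du\wedge dt\wedge\eta$ for a nonzero top form $\eta$ on $\Sigma$. So $\Psi^*(\delta/\theta)$ has order $7$. The ramification formula gives
$$7=e(\mathrm{ld}(D)-1)+e-1 .$$
Thus $e\cdot\mathrm{ld}(D)=8$, and $e\in\{1,2\}$. ∎

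**Proof of Theorem A(3).** By Lemma 2.1, $\tilde X_n$ has a boundary divisor of general type $(2r,1,\dots,1)$ for each $4\le r\le n/2$. Together with $D_0$ and Lemma 2.2, this gives the rank bound. The divisor for $r=4$ has $\mathrm{ld}\ne1$.

By (1), $K+2H$ is linearly equivalent to a nonzero divisor $\Delta$ supported on $\bigcup_{j\ge1}D_j$. Suppose $K$ is ℚ-Cartier. Then so is $\Delta$, and $\Delta\cdot\ell=0$ because a standard line misses its support. By Theorem A(1), a multiple of $\Delta$ is principal. This contradicts Lemma 2.2. ∎

## 6. Borel-fixed points and linear sections

Let $\mathrm{Ab}_n\subset\mathrm{Gr}(n-1,S_0)$ be the scheme of commuting subspaces. It contains $X_n$. It is the linear section by the kernel of the map $\Lambda^{n-1}S_0\to\mathfrak{so}(V)\otimes\Lambda^{n-3}S_0$ induced by the bracket [LB, §2].

### 6.1. Three special points

Let $(x,x')$ and $(y,y')$ be mutually orthogonal hyperbolic pairs. Put $M=\mathrm{span}(x,y)$, $M'=\mathrm{span}(x',y')$ and $W=(M\oplus M')^\perp$. For $n=5$ let $z$ be a unit vector of $W$. For $n=6$ let $(z,z')$ be a hyperbolic basis of $W$. Define
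$$\mathfrak a_n=x\cdot x^\perp\ \ (n\ge2),\qquad\mathfrak b_n=\mathrm{Sym}^2M\oplus xW\ \ (n\ge4),\qquad\mathfrak c=\mathrm{Sym}^2M\oplus Mz\ \ (n=6).$$

For $n=4,5,6$, these are all the Borel-stable $(n-1)$-dimensional subspaces of $S_0$, up to $O(V)$. To see this, list the weight vectors generating a Borel submodule of dimension at most $n-1$, by depth below the highest weight:

* $n=4$: $x^2$; $\ xy,xy'$; $\ y^2,y'^2$.
* $n=5$: $x^2$; $\ xy$; $\ y^2,xz$; $\ xy'$.
* $n=6$: $x^2$; $\ xy$; $\ y^2,xz,xz'$; $\ yz,yz',xy'$.

The subsets of size $n-1$ closed under raising operators give the stated spaces.

All these points lie in $X_n$. First let $n=2r$, and take a basis with $\langle e_i,e_j\rangle=1$ for $i+j=n+1$ and $0$ otherwise. The self-adjoint operator $J=\sum_{i+j=n}e_ie_j$ has one Jordan block. Perturbing it to have distinct eigenvalues shows $\mathbb C[J]\in X_n$. Take the limit under $\lambda(t)$ as in Section 5, with $L=\mathrm{span}(e_1,\dots,e_r)$. We obtain the Hankel space
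$$\mathfrak h_r=\mathrm{span}\Big(\sum_{i+j=s,\ i,j\le r}e_ie_j\ :\ 2\le s\le2r\Big)\in X_{2r}.$$

Now $\mathfrak h_2=\mathfrak b_4$. The space $\mathfrak h_3$ is the hyperplane of $\mathrm{Sym}^2L$ defined by a smooth conic. Its $GL(L)$-orbit is dense among all hyperplanes, so $\mathfrak c\in X_6$.

For an orthonormal basis $(z_i)$ of $W$, the span of $1$, $\mathrm{Sym}^2M$ and the $z_i^2$ lies in $X_n$. Apply isometries fixing $M$ pointwise and sending $z_i$ to $z_i+sx$. The limit as $s\to\infty$ is $\mathfrak b_n$. The same argument, starting from $\mathfrak a_2\in X_2$, gives $\mathfrak a_n\in X_n$.

### 6.2. Tangent spaces

Let a maximal torus $T$ act on $x,y$ with weights $a,b$.

**Lemma 6.1.** The scheme $\mathrm{Ab}_6$ is smooth of dimension $15$ at $\mathfrak b_6$ and $\mathfrak c$. The scheme $\mathrm{Ab}_n$ is smooth of dimension $m$ at the following points, where the negatives of the tangent weights are as listed.

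| point | negatives of the tangent weights |
|---|---|
| $\mathfrak a_2$ | $4a$ |
| $\mathfrak a_3$ | $a,\ 2a,\ 3a$ |
| $\mathfrak a_4$ | $a\pm b,\ a\pm3b,\ 2a\pm2b$ |
| $\mathfrak a_5$ | $a,\ a,\ a\pm b,\ a\pm b,\ a\pm2b,\ a\pm3b$ |
| $\mathfrak b_4$ | $a+b,\ a+b,\ 2a,\ 2b,\ 3a-b,\ 3b-a$ |
| $\mathfrak b_5$ | $a-b,\ a,\ a,\ b,\ 2a-b,\ 2a,\ a+b,\ a+b,\ 2b,\ 3b-a$ |

*Proof.* The points lie in $X_n$, so it suffices to bound the tangent dimensions by $m$ while recording weights.

Let $\partial_v$ be the derivation of $\mathrm{Sym}\,V$ extending $\langle v,\cdot\rangle$. Up to a fixed scalar, the bracket is
$$[uv,F]=u\wedge\partial_vF+v\wedge\partial_uF .$$
A tangent vector at $\mathfrak a$ is a linear map $\varphi:\mathfrak a\to S/A$ with $[F_1,\varphi F_2]=[F_2,\varphi F_1]$ for all pairs $(F_1,F_2)$.

**The points $\mathfrak a_n$.** The case $n=2$ is clear. Otherwise put $E=\mathrm{span}(x,x')^\perp$. For $w\in E$ write
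$$\varphi(x^2)=\alpha+x'v+cx'^2,\qquad\varphi(xw)=\beta(w)+x'\gamma(w)+\epsilon(w)x'^2,$$
with $\alpha,\beta(w)\in\mathrm{Sym}^2E$ and $v,\gamma(w)\in E$. The pairs $(x^2,xw)$ give
$$c=0,\qquad2\gamma(w)=\partial_w\alpha,\qquad4\epsilon(w)=\langle v,w\rangle,\qquad w\wedge v=0 .$$
The pairs $(xw,xu)$ say that $\beta$ is the gradient of a cubic and that $\gamma$, acting as a derivation, kills $\Lambda^2E$.

So the tangent space consists of $\mathrm{Sym}^3E$ with weights shifted by $-a$, together with:

* for $n=3$, the parameters $\alpha$ and $v$, of weights $-2a$ and $-3a$;
* for $n=4$, the traceless $\alpha$, of weights $-2a\pm2b$;
* for $n=5$, nothing further.

**Preliminaries for $\mathfrak b_n$ and $\mathfrak c$.** Give $M,W,M'$ the degrees $1,0,-1$, and treat each degree of $\varphi$ separately. Positive degrees do not occur. Below, $F\in\mathrm{Sym}^2M$ and $l,h\in M$.

In degrees $\le-3$, consider the equation $l\wedge\partial_l\varphi(h^2)=h\wedge\partial_h\varphi(l^2)$. The derivatives lie in $W$ or $M'$, so both sides vanish for independent $l,h$. Hence $\varphi$ kills $\mathrm{Sym}^2M$. Its other values lie in $\mathrm{Sym}^2M'$ and commute with $\mathrm{Sym}^2M$, so they vanish too.

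In degree $-2$, pairs in $\mathrm{Sym}^2M$ give three equations. They are independent. Indeed, on maps $\varphi(F)=\psi(F)y'$ with $\psi(F)\in M$ they read
$$\psi(x^2)=0,\qquad x\wedge\psi(y^2)=2y\wedge\psi(xy).\tag{3}$$
The solutions of (3) have weights $-a-b$, $-2b$ and $a-3b$.

**The point $\mathfrak b_4$.** Only degree $-2$ remains. The tangent space is the kernel of the surjection
$$\mathrm{Hom}(\mathrm{Sym}^2M,MM'/q)\to\mathrm{Hom}(\Lambda^2\mathrm{Sym}^2M,\Lambda^2M).$$
It has dimension six and the listed weights.

**The points $\mathfrak b_5$ and $\mathfrak b_6$.** Let $w,u\in W$.

*Degree $0$.* Here $\varphi(xw)=y\gamma(w)$, and $\gamma\in\mathrm{End}\,W$ must be symmetric. This gives dimension $1$ (weight $b-a$) for $n=5$, and $3$ for $n=6$.

*Degree $-1$.* Using $q$ to eliminate $xx'$, write
$$\varphi(xw)=c(w)yx'+v(w)y'+\beta(w),\qquad v(w)\in M,\quad\beta(w)\in\mathrm{Sym}^2W .$$
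The pairs $(F,xw)$ determine $\varphi(F)\in yW$. The pairs $(xw,xu)$ say that $x\wedge\partial_w\beta(u)+c(u)\,w\wedge y$ is symmetric in $w,u$. So $\beta$ is the gradient of a cubic, and $c=0$ if $n=6$. This gives dimension at most $4$ (weights $b-2a,-b,-a,-a$) for $n=5$, and at most $8$ for $n=6$.

*Degree $-2$.* Write
$$\varphi(F)=\chi(F)x'+\psi(F)y'+\beta(F),\qquad\varphi(xw)=\gamma_1(w)x'+\gamma_2(w)y',$$
with $\chi(F),\psi(F)\in M$, $\gamma_i\in\mathrm{End}\,W$, and $\beta(F)\in\mathrm{Sym}^2W$ traceless. Let $F_x,F_y$ be the ordinary partial derivatives. The pairs $(F,xw)$ give
$$F_x\wedge\gamma_1(w)+F_y\wedge\gamma_2(w)=w\wedge\chi(F)+x\wedge\partial_w\beta(F).$$
Reducing modulo $x$, with $F=xy$ and $F=y^2$, shows that $\gamma_1,\gamma_2$ are scalars. Then $\beta=0$ and $\chi(F)=-\gamma_1F_x-\gamma_2F_y$. If $n=6$, the pairs $(xw,xu)$ force $\gamma_1=0$.

By (3), the dimension is at most $5$ for $n=5$ (weights $-2a$, $-a-b$ and those of (3)), and at most $4$ for $n=6$. The totals are $10$ and $15$.

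**The point $\mathfrak c$.** Use $q$ to eliminate $zz'$.

*Degree $0$.* Here $\varphi(lz)=\gamma(l)z'$, and $\gamma\in\mathrm{End}\,M$ must be traceless. This gives dimension $3$.

*Degree $-1$.* Write $\varphi(lz)=g(l)+\alpha(l)z^2+\beta(l)z'^2$ with $g(l)\in MM'$. The pairs $(F,lz)$ determine $\varphi(F)\in Mz'$. The pair $(xz,yz)$ gives $\beta=0$ and $\partial_xg(y)=\partial_yg(x)$. The dimension is at most $6+2=8$.

*Degree $-2$.* Write
$$\varphi(F)=g(F)+\alpha(F)z^2+\beta(F)z'^2,\qquad\varphi(lz)=z\sigma(l)+z'\tau(l),$$
with $g(F)\in MM'$ and $\sigma,\tau:M\to M'$. The pairs $(h^2,lz)$ give
$$\langle h,\tau l\rangle h=\beta(h^2)l,\qquad\partial_lg(h^2)=-2\langle h,\sigma l\rangle h .$$
So $\tau=\beta=0$, and $\sigma$ determines $g$. The pairs $(l^2,h^2)$ make $\sigma$ alternating. The dimension is at most $1+3=4$, for a total of $15$. ∎

### 6.3. The cases $n=5,6$

By Borel's fixed point theorem, every nonempty closed $G$-stable subset of $\mathrm{Ab}_n$ contains a Borel-fixed point. This applies to each irreducible component and to each component of the singular locus.

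For $n=5$, all Borel-fixed points are smooth points of $\mathrm{Ab}_5$ of local dimension ten, and they lie on $X_5$. Hence $\mathrm{Ab}_5=X_5$ as schemes.

For $n=6$ we use [RS, Corollary 5.16] and the coordinates preceding it. That result concerns the variety $V_h^{\rm aff}(6)$ of length-six schemes that are apolar to $q$ and avoid the hyperplane $h=\mathbb P(x'^\perp)$, embedded in the Grassmannian by their Veronese spans. This variety is the product of $\mathbb A^4$ with the affine cone over the ten-dimensional spinor variety, with origin $\mathfrak a_6$. Polar simplices are dense in it.

Let $\Omega=\{A\in\mathrm{Ab}_6:Ax'=V\}$, an open neighbourhood of $\mathfrak a_6$. For $A\in\Omega$, the commutative algebra generated by $A$ has a cyclic vector. So it has dimension six and equals $A$.

The identifications $V^*\cong V\cong A$ embed $\mathrm{Spec}\,A$ in $\mathbb P(V)\setminus h$. Its Veronese span consists of the bilinear forms $(f_1x',f_2x')\mapsto\xi(f_1f_2)$ with $\xi\in A^*$. Each $\xi$ has the form $f\mapsto\langle cfx',x'\rangle$ for a unique $c\in A$. So this span is $A$, which contains $q$. Therefore $\Omega_{\rm red}=V_h^{\rm aff}(6)\subset X_6$.

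Together with Lemma 6.1, this shows that $\mathrm{Ab}_6$ and $X_6$ agree as sets near every Borel-fixed point, hence everywhere. The cone over the spinor variety is normal. So $X_6$ is normal at every Borel-fixed point, hence everywhere.

Every component of $\mathrm{Sing}\,X_6$ contains $\mathfrak a_6$, and so has dimension four. It therefore equals the orbit of $\mathfrak a_6$, which is the quadric of isotropic lines $[x]$. This proves Theorem A(4) and the positive linear section statements of Theorem B.

### 6.4. The case $n\ge10$

Let $n=10$ and $\dim L=5$. We claim that the $GL(L)$-orbit of $\mathfrak h_5$ spans $\Lambda^9\mathrm{Sym}^2L$.

The dual module is multiplicity-free [W, Proposition 2.3.9]. Its summands correspond to the strict partitions $\nu=(5,4),(5,3,1),(4,3,2)$. For any basis $p_1,\dots,p_5$ of $L^*$, the summand for $\nu$ contains the highest weight vector
$$\bigwedge_i\ \bigwedge_{j=i}^{i+\nu_i-1}p_ip_j .$$
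It suffices to find, for each $\nu$, a basis for which this vector is nonzero on $\mathfrak h_5$.

Identify $L^*$ with polynomials in $t$ of degree at most $4$. Restriction to $\mathfrak h_5$ is then multiplication of polynomials. Take

* $(p_i)=(1,t^4,t^3,t,t^2)$ for $\nu=(5,4)$ and $(5,3,1)$;
* $(p_i)=(t,t^3,1+t^4,1,t^2)$ for $\nu=(4,3,2)$.

In each case the nine products form a basis of the polynomials of degree at most $8$. This proves the claim.

So the linear span of $X_{10}$ contains $\mathrm{Gr}(9,\mathrm{Sym}^2L)$, which has dimension $54>45=\dim X_{10}$. Choose $\mathfrak a$ in this Grassmannian but outside $X_{10}$. For $n\ge10$, the algebra $(\mathbb C1\oplus\mathfrak a)\times\mathbb C^{n-10}$ lies in the span of $X_n$, by linearity of Plücker vectors. By Lemma 2.1 it does not lie in $X_n$. Hence $X_n$ is not a linear section.

## 7. The degree of $X_5$

We apply the localization formula [AB] to the smooth variety $X_5$.

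The torus $T$ fixes the idempotents of a $T$-fixed algebra. So the summands $V_i$ are sums of the spaces $\mathrm{span}(x,x')$, $\mathrm{span}(y,y')$ and $\mathbb Cz$. The nilradical is spanned by monomials of nonzero weight, since elements of weight zero are semisimple.

By the bracket formula, two distinct such monomials commute in only two situations. Either the factors of one are orthogonal to the factors of the other, or the pair is Weyl-conjugate to $\{xy,xy'\}$. It follows that each nontrivial local factor is of the form $\mathfrak a_k$ or $\mathfrak b_k$. This gives $32$ fixed points in the six Weyl orbits below.

Let $w_P$ be the weight of $\det A$ at a fixed point $P$, and $e_P$ the product of the tangent weights. By Lemma 2.1, the tangent weights are those of Lemma 6.1 together with those of $\bigoplus_{i<j}V_i\otimes V_j$. Put $d=a^2-b^2$.

| nontrivial factors | points | $w_P$ | $e_P$ |
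|---|---|---|---|
| $\mathfrak a_2,\mathfrak a_2$ | 4 | $2a+2b$ | $16a^3b^3d^2$ |
| $\mathfrak a_2,\mathfrak a_3$ | 8 | $2a+3b$ | $-24a^3b^3d^2$ |
| $\mathfrak a_4$ | 4 | $4a$ | $4a^2b^2d^2(a^2-9b^2)$ |
| $\mathfrak b_4$ | 4 | $3a+3b$ | $4a^3b^3(a+b)^2(3a-b)(3b-a)$ |
| $\mathfrak a_5$ | 4 | $5a$ | $a^2d^2(a^2-4b^2)(a^2-9b^2)$ |
| $\mathfrak b_5$ | 8 | $4a+3b$ | $4a^3b^2(a+b)^2(a-b)(2a-b)(3b-a)$ |

The other points in each row arise by signed permutations of $(a,b)$. Localization gives $H^{10}=\sum_Pw_P^{10}/e_P$. At $(a,b)=(3,2)$ the six rows contribute, in order,
$$\frac{52083328}{225}-\frac{1387264517}{450}-\frac{22206611456}{17325}+\frac{391552947}{154}+\frac{299218750}{11}-\frac{61629313369}{2475}=710428 .$$
This completes the proof of Theorem B. ∎

As a check, the same computation for $X_4$ gives $362$, the value found in [JRS].

## 8. The Hilbert scheme compactification

We prove Theorem C. For $n\le3$, $Y_n=X_n$ is a Fano manifold [JRS].

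### 8.1. $Y_n$ is singular for $n\ge5$

First let $n=5$, so $V=M\oplus\mathbb Cz\oplus M'$. A general orthonormal basis has pairwise independent $M$-components. Scale the three summands by $1,s,s^2$ and let $s\to0$. This shows that $Y_5$ contains a set $\Gamma$ of five distinct points on $\mathbb P(M)$.

Near $\Gamma$ we may order the points and, for a suitable basis of $M$, write them as
$$v_i=x+t_iy+c_iz+\alpha_ix'+\beta_iy'.$$
Pairwise orthogonality means
$$c_ic_j+\alpha_i+\alpha_j+\beta_it_j+\beta_jt_i=0\qquad(i<j).\tag{4}$$

A combination of these ten equations eliminates all $\alpha_i,\beta_i$ exactly when its coefficient matrix $\kappa$, taken symmetric with zero diagonal, kills $(1,\dots,1)$ and $(t_1,\dots,t_5)$. Such a $\kappa$ is a quadratic form on the three-dimensional quotient of $\mathbb C^5$ by these two vectors. It vanishes on the images of the five coordinate vectors.

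Any three of these images are independent, since the $t_i$ are distinct. Five such points of $\mathbb P^2$ lie on a unique conic, which is smooth. So $\kappa=\kappa(t)$ is unique up to scale and has rank three.

Consequently nine of the equations (4) solve for nine of the variables $\alpha_i,\beta_i$. The remaining equation is $\sum\kappa_{ij}(t)c_ic_j=0$. The solution germ is therefore
$$\mathbb C^8\times\{\xi_1^2+\xi_2^2+\xi_3^2=0\}.$$
It is irreducible of dimension ten and contains the germ of $Y_5$. Hence the two germs are equal.

For $n>5$, add an orthogonal frame of a complementary $(n-5)$-dimensional space. Near the resulting configuration, $Y_n$ is a locally trivial family of the above germs over the smooth homogeneous variety of the last $n-5$ points. The same singularity results.

### 8.2. $Y_4$ is smooth

We use the following facts from [JRS, §1, in particular Example 1.2 and Theorem 1.3, and Proposition 2.2]. A scheme in $Y_4$ either spans $\mathbb P^3$ or lies on an isotropic line. The spanning locus is isomorphic, by taking Veronese spans, to an open subset of the smooth variety $X_4$.

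By Borel's theorem it suffices to prove smoothness at the fourfold point $\Gamma_0=4[x]\subset\mathbb P(M)$. An open neighbourhood of $\Gamma_0$ in the Hilbert scheme consists of the schemes
$$\{x+ty+\alpha(t)x'+\beta(t)y'\ :\ f(t)=0\},$$
where $f$ is a monic quartic and $\deg\alpha,\deg\beta\le3$.

On polar simplices, and hence on all of $Y_4$ in this chart, the element
$$\alpha(t)+\alpha(u)+\beta(t)u+\beta(u)t$$
vanishes in
$$\mathbb C[t,u]\Big/\Big(f(t),\ \frac{f(t)-f(u)}{t-u}\Big).$$
These algebras form a vector bundle of rank twelve as $f$ varies. So we obtain linear equations on the eight coefficients of $(\alpha,\beta)$.

At $f=t^4$, comparison of homogeneous parts shows that the solutions are spanned by $(t,-1)$ and $(t^3,t^2)$. Six of the equations are therefore independent near $f=t^4$. They define a rank-two vector bundle over an open subset of $\mathbb A^4$. This is a smooth irreducible sixfold containing $Y_4$ locally, so it equals $Y_4$ locally.

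### 8.3. $Y_4$ is not Fano

The tangent weights at $\Gamma_0$ are $k(b-a)$ for $1\le k\le4$, coming from $f$, and $-a-b$ and $a-3b$, coming from the two solutions above. Their sum is $-10a+6b$.

Let $C\subset Y_4$ be the closure of the $T$-stable curve $(f,\alpha,\beta)=(t^4,st^3,st^2)$, $s\in\mathbb C$. Its tangent weight at $s=0$ is $a-3b$. Its limit at $s=\infty$ has ideal $(t^2,\beta^2,\alpha-t\beta)$ in the affine coordinates $(t,\alpha,\beta)$.

This limit spans $\mathbb P^3$ and corresponds to $\mathfrak a_4$, where the tangent weights sum to $-8a$. Localization on the normalization of $C$ gives
$$-K_{Y_4}\cdot C=\frac{(-10a+6b)-(-8a)}{a-3b}=-2 .$$
So $-K_{Y_4}$ is not even nef. This proves Theorem C. ∎
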